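# The Sine-Gordon Equation in the Semiclassical Limit: Fluxon Condensates for All Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that fluxon condensates of the sine-Gordon equation have a semiclassical limit on the whole $(x,t)$-plane, provided that the WKB phase integral of the impulse profile is meromorphic in the upper half-plane. The energy density, the momentum density and $\cos u$ converge weakly, and their limits are determined by an obstacle problem. Its solution gives a $g$-function whose bands are analytic arcs and whose branch points obey modulation equations of Whitham type. No finite-gap ansatz is made. The result covers the Cauchy problem with impulse $-4A\operatorname{sech}x$, and the same proof gives the weak limit, for all time, of the $N$-soliton of the focusing nonlinear Schrödinger equation.

## 1. Introduction

The sine-Gordon equation
$$\epsilon^2u_{tt}-\epsilon^2u_{xx}+\sin u=0,\qquad u(x,0)=0,\quad \epsilon u_t(x,0)=G(x),\tag{1.1}$$
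describes a long Josephson junction, or a line of coupled pendula, set in motion by an impulse $G$. For small $\epsilon$ the impulse creates of the order of $1/\epsilon$ solitons. Buckingham and Miller [BM1] introduced a sequence $u_N$ of exact multisoliton solutions, the *fluxon condensate*, that models this situation. They proved that for small times, away from the points where $G=-2$, the condensate is a modulated one-phase wave obeying Whitham's equations. They conjectured that modulated multiphase waves appear beyond the caustics bounding these regions. Later work describes shrinking neighborhoods of a separatrix crossing [BM2] and of the first gradient catastrophe [LuM].

When the scattering problem is self-adjoint, caustics need not be crossed one at a time. Lax and Levermore [LL] obtained the weak zero-dispersion limit of the Korteweg–de Vries equation for all $(x,t)$ from a single variational problem. Their argument uses a determinant whose expansion has positive terms. This positivity is lost for (1.1) and for the focusing nonlinear Schrödinger (NLS) equation.

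Most of what is known in the non-self-adjoint case concerns NLS. Kamvissis, McLaughlin and Miller [KMM] obtained theta-function asymptotics for soliton ensembles wherever a suitable finite-gap ansatz holds. Kamvissis and Rakhmanov [KR] solved an associated max-min problem, and proved that the solution is an S-curve if it avoids the segment carrying the eigenvalues. An addendum to [KR] treats contact with that segment; uniqueness is left open. Lyng and Miller [LyM] found that the second caustic depends on the discreteness of the spectrum and is not captured by the formal continuum limit. Tovbis, Venakides and Zhou [TVZ] reached all times for a special solitonless family. We know of no convergence theorem for soliton ensembles of either equation that covers all $(x,t)$ without a hypothesis on the configuration of contours.

In this paper we prove such a theorem.

### 1.1. Pure impulse initial data. Fluxon condensates

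Let $G\in L^1\cap C^1$ be even, negative, and strictly increasing for $x>0$. Put $A=-G(0)/4$. The WKB phase integral is
$$\Psi(iy)=\frac14\int_{\mathbb R}\big(G(x)^2-16y^2\big)_+^{1/2}\,dx,\qquad 0\le y\le A .$$

**Assumption 1.1.** *$\Psi$ is holomorphic near $[0,iA]$, $\Psi'(0)\ne0$, and $\Psi$ extends meromorphically to the upper half-plane $\mathbb C_+$.*

The first two conditions hold for all the profiles of [BM1], by Proposition 1.2 there. The third is the counterpart of the analyticity hypothesis in [KR]. The profiles of [BM1] are parametrized by a positive analytic function $\mathscr G$ on $[0,16A^2]$, and a change of variables in [BM1, §A.2] gives
$$\Psi(\lambda)=8(A^2+\lambda^2)\int_0^1\sqrt{\frac{r}{1-r}}\,\frac{\mathscr G(m)}{m}\,dr,\qquad m=16\big(rA^2-(1-r)\lambda^2\big).$$
Hence Assumption 1.1 holds whenever $\mathscr G$ is entire. For $G=-4A\operatorname{sech}x$ one has $\Psi(\lambda)=\pi A+i\pi\lambda$.

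Let $\epsilon=\epsilon_N=\Psi(0)/(\pi N)$, and define $\lambda_0,\dots,\lambda_{N-1}\in(0,iA)$ by $\Psi(\lambda_k)=\pi\epsilon(k+\frac12)$. We omit those $N$ for which some $\lambda_k$ equals $i/2$. For $z\in\mathbb C_+$ put
$$E=\tfrac14(z-z^{-1}),\quad D=\tfrac14(z+z^{-1}),\quad Q=xE+tD,\quad\theta_0=\Psi\circ E,\quad a_N=\prod_{k=0}^{N-1}\frac{E-\lambda_k}{E+\lambda_k}.$$
The function $a_N$ is a Blaschke product with $2N$ simple zeros.

**Riemann-Hilbert Problem 1.1.** *Find a rational $2\times2$ matrix $\mathbf B(z)=[\mathbf b_1,\mathbf b_2]$ with the following properties.*

- **Analyticity:** *$\mathbf B$ is holomorphic in $\mathbb C_+$, unitary on $\mathbb R$, and $\det\mathbf B=a_N$.*
- **Interpolation:** *$\mathbf b_1(z)=(-1)^{k+1}e^{2iQ(z)/\epsilon}\,\mathbf b_2(z)$ whenever $E(z)=\lambda_k$.*
- **Normalization:** *$\mathbf B(\infty)=\mathbb I$.*

The fluxon condensate is defined by $\cos\frac12u_N=B_{11}(0)$ and $\sin\frac12u_N=B_{21}(0)$. We check in §2 that this agrees with the definition in [BM1].

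### 1.2. An obstacle problem

The zeros of $a_N$ accumulate on $\Gamma=E^{-1}((0,iA])$, which lies in the union of the unit circle and the imaginary axis. Their limiting potential is
$$L(z)=\frac1\pi\int_0^A\log\left|\frac{E(z)-iy}{E(z)+iy}\right|\,|\Psi'(iy)|\,dy .$$
Let $S\subset\mathbb C_+$ be the discrete set consisting of $E^{-1}(iA)$ and the poles and critical points of $\theta_0$. On $\mathbb C_+\setminus S$ put
$$V=\Im Q+\tfrac12\Im\theta_0 .$$
For a Laurent polynomial $c=\sum c_kq^k$ in an indeterminate $q$, put
$$[c](z)=\max\{-2k\,\Im\theta_0(z):c_k\neq0\},\qquad[0]=-\infty .$$

**Definition 1.1.** *A family $(h_{\mathbf v})$ of subharmonic functions on $\mathbb C_+\setminus S$, indexed by $\mathbf v\in\mathbb C[q^{\pm1}]^2$, is* admissible *if:*

1. *$h_{a\mathbf v+b\mathbf w}\le\max([a]+h_{\mathbf v},\,[b]+h_{\mathbf w})$ for all Laurent polynomials $a,b$;*
2. *$h_{\mathbf v}-L$ is subharmonic whenever $v_1(1)+v_2(1)=0$;*
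3. *$h_{\mathbf e_1}\le V$ and $h_{\mathbf e_2}\le-V$, where $\mathbf e_1,\mathbf e_2$ is the standard basis.*

The constant $-\infty$ is allowed as a subharmonic function. The *obstacle problem* is to find the greatest admissible family. It involves neither $N$ nor a choice of contours, and $(x,t)$ enters only through condition 3.

### 1.3. Statement of results

Assumption 1.1 is in force throughout.

**Theorem 1.1 (Global Convergence).** *For every $(x,t)\in\mathbb R^2$ there is a greatest admissible family $(h_{\mathbf v})$. The function $g=h_{\mathbf e_2}+V$ has the form*
$$g(z;x,t)=\int\log\left|\frac{z-\zeta}{z-\zeta^*}\right|d\mu_{x,t}(\zeta)$$
*for a positive measure $\mu_{x,t}$ on $\mathbb C_+$, and $\epsilon_N\log\|\mathbf b_2\|\to g$ in $L^1_{\rm loc}(\mathbb C_+)$ as $N\to\infty$.*

**Theorem 1.2 (Global Weak Limits).** *Let $\mathcal F(x,t)=8\int\Im\zeta\,d\mu_{x,t}(\zeta)$. For every $t\in\mathbb R$, in the sense of distributions in $x$,*
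$$\begin{aligned}\tfrac12\epsilon_N^2\big(u_{N,t}^2+u_{N,x}^2\big)+1-\cos u_N&\longrightarrow-\tfrac12\partial_x\big(\mathcal F(x,t)+\mathcal F(x,-t)\big),\\ \epsilon_N^2\,u_{N,t}\,u_{N,x}&\longrightarrow-\tfrac12\partial_x\big(\mathcal F(x,t)-\mathcal F(x,-t)\big).\end{aligned}$$
*Moreover, $1-\cos u_N\to\frac12(\partial_t-\partial_x)\mathcal F$ weak-star in $L^\infty(\mathbb R^2)$.*

To describe the limit, put $W=2g-L-2V$.

**Theorem 1.3 (Bands and Modulation).**

(a) *For every $(x,t)$, the function $\cosh(2\pi\,\partial_zW/\theta_0')$ agrees almost everywhere with a holomorphic function $\Delta\not\equiv1$ on $\mathbb C_+\setminus S$. The dependence of $\Delta$ on $(x,t)$ is locally Lipschitz.*

(b) *For every $(x,t)$, the closed countable set $Z=S\cup\{\Delta=1\}$ has $\mu_{x,t}$-measure zero, and $\operatorname{supp}\mu_{x,t}$ is a locally finite union of analytic arcs in $\mathbb C_+\setminus Z$. Near each point of these arcs at which $\Im\theta_0\ne0$, there are an integer $j$ and a conformal map $\psi$ such that*
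$$2g-L-2\Im Q+(2j-1)\Im\theta_0=|\Re\psi| .\tag{1.2}$$

(c) *For almost every $(x,t)$ there are a two-sheeted covering $\mathcal X$ of $\mathbb C_+\setminus Z$ and harmonic functions $X,T$ on $\mathcal X$, odd under exchange of sheets, with $(\partial_xW,\partial_tW)=\pm(X,T)$ for almost every $z$. Put $dp=2\partial_zX\,dz$ and $d\omega=2\partial_zT\,dz$. Every simple zero $z_j$ of $\Delta-1$ is a branch point of $\mathcal X$, and, in a local parameter at $z_j$,*
$$dp(z_j)\,\partial_tz_j=d\omega(z_j)\,\partial_xz_j .\tag{1.3}$$
*If $\mathcal X$ has finitely many branch points, then $dp$ and $d\omega$ continue by reflection to a hyperelliptic curve. They have purely imaginary periods, their only poles lie over $z=0$ and $z=\infty$, and their principal parts are those of $\pm2i(dE,dD)$.*

Some comments are in order.

- The theorems hold across all caustics, and whether or not the data cross the separatrix.
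- The function $g$ plays the role of the real part of the usual $g$-function. Identity (1.2) contains both the band condition and the S-property: the left side vanishes on the arc and has equal normal derivatives on its two sides. The odd integer $2j-1$ selects an interpolant of the signs $(-1)^k$, and it may differ from band to band.
- When the genus is finite, (1.3) is the multiphase Whitham system in the form of [FFM, FM], with the normalization of [Kr].
- We do not prove that the genus is always finite, and we do not obtain pointwise theta-function asymptotics. The conjecture of [BM1] is addressed at the level of weak limits, spectral curves and modulation equations.

For general $G$ the condensate is defined from WKB scattering data. For $G=-4A\operatorname{sech}x$ these data are exact [SY], [BM1, §1.2], which gives the following.

**Corollary 1.1.** *For every $A>0$, Theorem 1.2 holds for the solution of the Cauchy problem (1.1) with $G=-4A\operatorname{sech}x$ and $\epsilon=\epsilon_N=A/N$.*

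Now replace $E,D$ by $E=z$, $D=z^2$. Then $\psi_N=2i\lim_{z\to\infty}zB_{12}$ is the soliton ensemble of [KMM] with profile $-G/4$ for the equation $i\epsilon\psi_t+\frac12\epsilon^2\psi_{xx}+|\psi|^2\psi=0$.

**Theorem 1.4 (Focusing NLS).** *With this replacement, Theorem 1.1 holds, and so do parts (a) and (b) of Theorem 1.3 apart from the Lipschitz assertion. For every $t$, $|\psi_N|^2\to-\frac12\partial_x\mathcal F$ as distributions in $x$. This applies in particular to the solution with initial value $A\operatorname{sech}x$ and $\epsilon=A/N$.*

### 1.4. Outline of the rest of the paper

Section 2 collects elementary bounds. In §3 we make the interpolation conditions periodic under the shift $\theta_0\mapsto\theta_0+\pi\epsilon$. The main estimate, Proposition 3.1, says that this shift acts by a bounded matrix after a modification of arbitrarily small exponential size. In §4 we deduce that every subsequential limit is locally built from two harmonic functions. The maximum principle then shows that it solves the obstacle problem, so the limit is unique. Section 5 derives Theorems 1.2–1.4, and Appendix A proves a WKB proposition for difference equations.

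Several of the tools are borrowed. Difference equations attached to discrete Riemann-Hilbert problems appear in [BB], and the holomorphy of $\Delta$ is an analogue of the discrete loop equations of [BGG]. Proposition 3.1 uses Donaldson's solution of the Dirichlet problem for flat Hermitian metrics [Do]. We keep track of exponential scales with Robinson's asymptotic numbers [LR]. The comparison argument is guided by the view of WKB limits as harmonic maps to trees [KNPS]. The iteration in Appendix A is of Neishtadt's type [Ne].

### 1.5. Notation and terminology

Matrices and vectors are bold, $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices, and norms are Euclidean. An asterisk denotes complex conjugation and a dagger the adjoint. Constants $C$ are independent of $N$. We put $s=\theta_0/\pi$, which is a local coordinate on $\mathbb C_+\setminus S$. The symbols $\partial_s,\partial_z$ are Wirtinger derivatives.

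We use three standard facts; see [Hö, Theorems 3.2.12–13] and [Ra].

- A sequence of subharmonic functions on a domain that is locally bounded above has a subsequence converging either in $L^1_{\rm loc}$ or locally uniformly to $-\infty$. In the first case the gradients also converge in $L^1_{\rm loc}$.
- An inequality between subharmonic functions that holds almost everywhere holds everywhere.
- Closed countable sets are removable for subharmonic functions that are bounded above.

## 2. Formulation of the Inverse Problem. Elementary Bounds

**Proposition 2.1.** *Riemann-Hilbert Problem 1.1 has a unique solution for every $(x,t)$, and*
$$|a_N(z)|\,\|\mathbf v\|\le\|\mathbf B(z)\mathbf v\|\le\|\mathbf v\|,\qquad z\in\mathbb C_+,\ \mathbf v\in\mathbb C^2.\tag{2.1}$$
*With $u=u_N$ and $\mathbf U=\sigma_3\cos u+\sigma_1\sin u$, the columns of $\mathbf Be^{-iQ\sigma_3/\epsilon}$ satisfy*
$$\begin{aligned}4i\epsilon\,\mathbf y_x&=\big(z\sigma_3+\epsilon(u_x+u_t)\sigma_2-z^{-1}\mathbf U\big)\mathbf y,\\ 4i\epsilon\,\mathbf y_t&=\big(z\sigma_3+\epsilon(u_x+u_t)\sigma_2+z^{-1}\mathbf U\big)\mathbf y.\end{aligned}\tag{2.2}$$
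*Finally,*
$$\mathbf B(-1/z;x,t)=\mathbf B(0;x,t)\,\mathbf B(z;x,-t),\qquad u_N(x,-t)=-u_N(x,t)\pmod{4\pi}.\tag{2.3}$$

*Proof.* The interpolation conditions prescribe the kernel of $\mathbf B$ at each zero $\zeta$ of $a_N$. Impose them one at a time, multiplying on the left by $\mathbb I+\big(\frac{z-\zeta}{z-\zeta^*}-1\big)\boldsymbol\Pi$. Here $\boldsymbol\Pi$ is the orthogonal projection onto the image of the prescribed kernel under the product already constructed. The ratio of two solutions is holomorphic and invertible in $\mathbb C_+$ and unitary on $\mathbb R$, so it equals $\mathbb I$. The maximum principle gives $\|\mathbf B\|\le1$, and (2.1) follows from $\det\mathbf B=a_N$.

By uniqueness, $\mathbf B(-z^*)=\mathbf B(z)^*$. The matrix $\mathbf H=\mathbf B\operatorname{diag}(a_N^{-1},1)$ lies in $SU(2)$ for real $z$, so $\mathbf H(-z)=\sigma_2\mathbf H(z)\sigma_2$ there. Thus $\mathbf H$, as a function of $w=z^2$, solves Riemann-Hilbert Problem 2.1 of [BM1]. Since $a_N(0)=1$, the two definitions of $u_N$ agree. The equations (2.2) are those derived in the proof of [BM1, Proposition 2.1].

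The first identity in (2.3) follows from uniqueness. The second is its value at $z=0$, since $\mathbf B(0)$ is the rotation through $u_N/2$. ∎

For a nonzero solution of (2.2), with $\hat{\mathbf y}=\mathbf y/\|\mathbf y\|$, we obtain
$$\epsilon\,\partial_x\log\|\mathbf y\|=\hat{\mathbf y}^\dagger\mathbf S_+\hat{\mathbf y},\qquad \epsilon\,\partial_t\log\|\mathbf y\|=\hat{\mathbf y}^\dagger\mathbf S_-\hat{\mathbf y},\qquad \mathbf S_\pm=\frac{\Im z}{4}\Big(\sigma_3\pm\frac{\mathbf U}{|z|^2}\Big).\tag{2.4}$$
Note that $\|\mathbf S_\pm\|\le\Im E$.

The function $L_N=\epsilon\log|a_N|$ is a Riemann sum for $L$. Hence $L_N\to L$ locally uniformly off $\Gamma$, and in $L^1_{\rm loc}(\mathbb C_+)$. Since $\Psi'$ is bounded on $[0,iA]$, the function $L$ is bounded and continuous, and tends to zero at $\mathbb R\cup\{\infty\}$. The zeros of $a_N$ stay in a bounded set, so for some $R_0$,
$$|L_N(z)|\le C\,\Im z/|z|^2,\qquad|z|\ge R_0.\tag{2.5}$$

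## 3. Transformations of $\mathbf B(z)$

### 3.1. Interpolation of signs. Removal of zeros

On $\mathbb C_+\setminus S$ define
$$\mathbf M=\mathbf B\operatorname{diag}(1,i)\,e^{-i(Q+\theta_0/2)\sigma_3/\epsilon},\qquad q_N=-e^{2\pi is/\epsilon}.$$
Where $E=\lambda_k$ we have $ie^{i\theta_0/\epsilon}=(-1)^{k+1}$. The interpolation conditions therefore say that *the two columns of $\mathbf M$ agree at the zeros of $a_N$.*

A *chart* is a set $U\Subset\mathbb C_+\setminus S$ that $s$ maps biholomorphically onto a disc, the inverse map extending to a larger disc. The set $\Gamma\setminus S$ is open and closed in $\{\Im s=0\}$. So either $U\cap\Gamma=\emptyset$, or $U\cap\Gamma=U\cap\{\Im s=0\}\ne\emptyset$. In the second case $a_N$ and $1-q_N$ have the same simple zeros in $U$. Define, in these two cases respectively,
$$\mathbf C_U(q)=\mathbb I,\qquad\qquad\mathbf C_U(q)=\begin{bmatrix}1&1\\0&1-q\end{bmatrix}^{-1}.$$
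Then $\mathbf M\mathbf C_U(q_N)$ is holomorphic and invertible in $U$. Put
$$\mathbf N=\frac{\mathbf M\,\mathbf C_U(q_N)}{\sqrt{\det(\mathbf M\,\mathbf C_U(q_N))}} .$$

Extend $[\,\cdot\,]$ to rational functions by $[a/b]=[a]-[b]$. The harmonic functions $\frac12\epsilon\log|\det(\mathbf M\mathbf C_U)|$ converge in $L^1_{\rm loc}$ near $\overline U$, hence uniformly on $U$, to the harmonic function
$$\ell_U=\tfrac12\big(L+[\det\mathbf C_U]\big).$$
We have $|1-q_N|\ge1/C$ outside discs of $s$-radius $\epsilon/4$ about its zeros. Using the maximum principle inside these discs, we find
$$\|\mathbf N^{\pm1}\|\le e^{C/\epsilon}\quad\text{on }U.\tag{3.1}$$

### 3.2. Control of the shift

**Proposition 3.1.** *Fix $(x,t)$, a chart $U$ and $\delta>0$. For large $N$ there are holomorphic maps $\mathbf X:U\to SL_2(\mathbb C)$ with $\|\mathbf X\|\le e^{\delta/\epsilon}$ such that $\mathbf O=\mathbf X\mathbf N$ satisfies*
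$$\|\mathbf O(s+\epsilon)\,\mathbf O(s)^{-1}\|\le C_\delta$$
*whenever $s$ and $s+\epsilon$ lie in $U$.*

*Proof.* We use the planar case of [Do, Theorem 1]. Let $\Omega$ be a bounded smooth domain. Every smooth positive definite matrix function on $\partial\Omega$ extends to a smooth positive definite $\mathbf K$ on $\overline\Omega$ with $\partial_{\bar z}(\mathbf K^{-1}\partial_z\mathbf K)=0$.

On simply connected subsets, $\mathbf K=\mathbf X^\dagger\mathbf X$ with $\mathbf X$ holomorphic, invertible, and unique up to a constant unitary left factor. The function $\log\det\mathbf K$ is harmonic, so we may take $\det\mathbf X=1$ if $\det\mathbf K=1$ on $\partial\Omega$. In any case $\log\|\mathbf X\|$ is single-valued and subharmonic.

*Step 1: the domain.* Take a disc compactly contained in $\mathbb C_+$ and containing $\overline U$, whose boundary avoids $S$ and lies in $\{|L|<\delta/2\}$. Obtain $\Omega$ by removing small closed discs about the finitely many points of $S$ inside it. The harmonic measure of the small circles tends to zero on $\overline U$ with their radii. As $L$ is bounded, we can arrange that the harmonic extension of $|L|$ from $\partial\Omega$ is less than $\delta$ on $\overline U$. The set $\partial\Omega\cap\Gamma$ is finite.

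*Step 2: the boundary values.* About each $z_*\in\partial\Omega\cap\Gamma$ fix a chart, and choose in it short arcs $I'\Subset I\subset\partial\Omega$ containing $z_*$. Let $b$ be a continuous function on $\partial\Omega$, smooth off $\Gamma$, that equals $V$ outside the arcs $I$, equals $-\frac12[1-q]$ on the arcs $I'$, and lies between these two functions. Put
$$\mathbf Y_0=|a_N|^{1/2}e^{b\sigma_3/\epsilon}\mathbf M^{-1}\ \text{ on }\partial\Omega\setminus\Gamma,\qquad\mathbf Y_1=\mathbf N^{-1}\ \text{ on }I',$$
where $\mathbf N$ refers to the chart at $z_*$. Both determinants have modulus one. With $m=\max(1,|q_N|)$, the matrix $\mathbf Y_1\mathbf Y_0^{-1}$ is a scalar multiple of
$$\begin{bmatrix}1&1/m\\0&(1-q_N)/m\end{bmatrix}.$$
Hence it is bounded, with its inverse, on compact subsets of $I'\setminus\{z_*\}$.

Let $\chi$ be a smooth cutoff supported in the arcs $I'$ and equal to $1$ near each $z_*$. Prescribe $\mathbf K$ on $\partial\Omega$ as the positive multiple of $\chi\mathbf Y_1^\dagger\mathbf Y_1+(1-\chi)\mathbf Y_0^\dagger\mathbf Y_0$ with determinant one.

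By (2.1), $\epsilon\log\|\mathbf Y_0\|\le|b-V|+\frac12|L_N|$. So $\epsilon\log\|\mathbf X\|\le\frac12|L|+o(1)$ on $\partial\Omega$ outside the arcs $I$. On these arcs, (3.1) gives $\epsilon\log\|\mathbf X\|\le C+o(1)$, with $C$ independent of their lengths. If the arcs are short enough, the maximum principle yields $\epsilon\log\|\mathbf X\|\le\delta$ on $U$ for large $N$. It also yields $\epsilon\log\|\mathbf X\|\le C$ on $\Omega$.

*Step 3: the shift near the boundary.* Let $z_*\in\partial\Omega$ be arbitrary, and form $\mathbf O=\mathbf X\mathbf N$ in a small chart at $z_*$. If $z_*\in\Gamma$, put $\beta=0$. Otherwise let $\beta$ be harmonic in $\Omega$, smooth on $\overline\Omega$, and equal to $b$ on $\partial\Omega$ near $z_*$.

The function $\log\|\mathbf Oe^{-\beta\sigma_3/\epsilon}\|$ is subharmonic, because adding $i$ times a harmonic conjugate to $\beta$ does not change the norm. Near $z_*$ it is at most $C$ on $\partial\Omega$, by Step 2, and at most $C/\epsilon$ in $\Omega$. Since $\partial\Omega$ is smooth, comparison with harmonic measure gives, in a smaller neighborhood,
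$$\log\|\mathbf Oe^{-\beta\sigma_3/\epsilon}\|\le C+C\epsilon^{-1}\operatorname{dist}(z,\partial\Omega).\tag{3.2}$$
The inverse matrix has the same norm.

*Step 4: the shift in the interior.* For $z\in\overline\Omega$ let $z^+$ be the nearby point with $s(z^+)=s(z)+\epsilon$. Because $q_N(z^+)=q_N(z)$, the matrix $\mathbf N(z^+)\mathbf N(z)^{-1}$ is independent of the chart up to sign. Therefore
$$\log\|\mathbf O(z^+)\mathbf O(z)^{-1}\|$$
is a well-defined subharmonic function on $\{z\in\Omega:z^+\in\Omega\}$, continuous up to the boundary. On the boundary of this set, both $z$ and $z^+$ are within $C\epsilon$ of $\partial\Omega$. There the function is bounded independently of $N$, by (3.2), the Lipschitz continuity of $\beta$, and compactness of $\partial\Omega$. The maximum principle completes the proof. ∎

## 4. Construction of $g(z)$

### 4.1. Limits along an ultrafilter

Fix a nonprincipal ultrafilter $\mathfrak U$ on the set of indices $N$. Until the end of §4.4, limits in $N$ are taken along $\mathfrak U$.

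For a complex sequence $c=(c_N)$ with $|c_N|\le e^{C/\epsilon}$, put $\nu(c)=\lim\epsilon\log|c_N|$. Such sequences, modulo those with $\nu=-\infty$, form a field $\mathbb F\supset\mathbb C$. We have
$$\nu(cd)=\nu(c)+\nu(d),\qquad\nu(c+d)\le\max(\nu(c),\nu(d)),\qquad\nu=0\text{ on }\mathbb C\setminus\{0\}.$$
For $c=\sum c_kq^k\in\mathbb F[q^{\pm1}]$ put $[c]=\max_k(\nu(c_k)-2\pi k\,\Im s)$. Off finitely many level sets of $\Im s$ one monomial dominates, and there $[c]=\lim\epsilon\log|c_N(q_N)|$. In particular $[cd]=[c]+[d]$. Definition 1.1 now makes sense over $\mathbb F$.

An admissible family satisfies $h_{c\mathbf v}=[c]+h_{\mathbf v}$. For a monomial $c$, apply condition 1 to $c$ and $c^{-1}$. For general $c$, at a point where a monomial $m$ dominates, use
$$[m]+h_{\mathbf v}\le\max(h_{c\mathbf v},\,[c-m]+h_{\mathbf v}).$$
This gives equality almost everywhere, hence everywhere. We can therefore extend the family to $\mathbb F(q)^2$ by $h_{\mathbf v/c}=h_{\mathbf v}-[c]$.

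The *local form* of the family in a chart $U$ is
$$k_{\mathbf v}=h_{\mathbf C_U\mathbf v}-\ell_U .$$
It is subharmonic for $\mathbf v\in\mathbb F[q^{\pm1}]^2$. Indeed, if $U$ meets $\Gamma$, then $k_{\mathbf v}=h_{(1-q)\mathbf C_U\mathbf v}-L+\ell_U$, and condition 2 applies.

Call nonzero elements $c_1,\dots,c_n\in\mathbb F$ *orthogonal* if $\nu(\sum\alpha_jc_j)=\max\{\nu(c_j):\alpha_j\ne0\}$ for all $\alpha_j\in\mathbb C$. On a finite-dimensional complex subspace of $\mathbb F$, the sets $\{\nu\le r\}$ form a flag. Choosing bases in its successive quotients shows that any orthogonal set in the subspace extends to an orthogonal basis. So each $\mathbf v\in\mathbb F[q^{\pm1}]^2$ can be written as $\sum c_j\mathbf v_j$, with the $c_j$ orthogonal and $\mathbf v_j\in\mathbb C[q^{\pm1}]^2$.

**Lemma 4.1.** *A family $(h'_{\mathbf v})$ that is admissible over $\mathbb C$ extends to one admissible over $\mathbb F$ by*
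$$h'_{\mathbf v}=\max_j\big(\nu(c_j)+h'_{\mathbf v_j}\big).\tag{4.1}$$

*Proof.* Let $\mathbf v=\sum d_i\mathbf w_i$ be any representation with $d_i\in\mathbb F$ and $\mathbf w_i\in\mathbb C[q^{\pm1}]^2$. Enlarge the orthogonal set so that $d_i=\sum_j\alpha_{ij}c_j$. Then $\mathbf v_j=\sum_i\alpha_{ij}\mathbf w_i$, and $\nu(c_j)\le\nu(d_i)$ whenever $\alpha_{ij}\ne0$. Hence the right side of (4.1) is at most $\max_i(\nu(d_i)+h'_{\mathbf w_i})$.

Thus (4.1) is the minimum over all representations. This shows that it is well defined and satisfies condition 1. Condition 2 holds because the relation $v_1(1)+v_2(1)=0$ passes to each $\mathbf v_j$, by linear independence of the $c_j$. Condition 3 is unchanged. ∎

From now on $(h_{\mathbf v})$ denotes the *limit family*
$$h_{\mathbf v}=\lim\epsilon\log\|\mathbf M\,\mathbf v_N(q_N)\|\quad\text{in }L^1_{\rm loc}(\mathbb C_+\setminus S),\qquad\mathbf v\in\mathbb F[q^{\pm1}]^2 .$$
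By (2.1) it is independent of the representative $\mathbf v_N$, and
$$L+h^0_{\mathbf v}\le h_{\mathbf v}\le h^0_{\mathbf v},\qquad h^0_{\mathbf v}:=\max([v_1]+V,\,[v_2]-V).\tag{4.2}$$

The limit family is admissible over $\mathbb F$. Conditions 1 and 3 are clear. For condition 2, choose representatives with $v_{N,1}(1)+v_{N,2}(1)=0$; then $\mathbf M\mathbf v_N(q_N)/a_N$ is holomorphic. The local form is $k_{\mathbf v}=\lim\epsilon\log\|\mathbf N\mathbf v_N(q_N)\|$. By (2.4), for all $\mathbf v\ne0$,
$$|h_{\mathbf v}(z;x,t)-h_{\mathbf v}(z;x',t')|\le\Im E(z)\,\big(|x-x'|+|t-t'|\big).\tag{4.3}$$

Replacing $\mathbf N$ by the matrix $\mathbf O$ of Proposition 3.1 gives a family $k^\delta$ on $U$, which we call an *approximant*. It satisfies $|k^\delta_{\mathbf v}-k_{\mathbf v}|\le\delta$ for all $\mathbf v\ne0$. By Montel's theorem, the matrices $\mathbf A_N(s)=\mathbf O(s+\epsilon)\mathbf O(s)^{-1}$ converge locally uniformly to a holomorphic map $\mathbf A:U\to SL_2(\mathbb C)$.

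### 4.2. The discriminant

**Lemma 4.2.** *For nonzero $\mathbf v\in\mathbb C[q^{\pm1}]^2$, we have $\cosh(2\partial_sk^\delta_{\mathbf v})=\frac12\operatorname{tr}\mathbf A$ almost everywhere in $U$.*

*Proof.* The vector $\mathbf y=\mathbf O\mathbf v(q_N)$ satisfies $\mathbf y(s+\epsilon)=\mathbf A_N(s)\mathbf y(s)$. At a fixed point with $\Im s\ne0$ we have $\|\mathbf y\|\ge e^{-C/\epsilon}$. Multiplying $\mathbf O$ by a constant in $SU(2)$, we may assume that $|y_1|=|y_2|$ there. Then $\epsilon\log|y_j|\to f_j\not\equiv-\infty$ for $j=1,2$, and $f:=k^\delta_{\mathbf v}=\max(f_1,f_2)$.

Since $\epsilon y_j'/y_j\to2\partial_sf_j$ in $L^1_{\rm loc}$,
$$\frac{y_j(s+\epsilon)}{y_j(s)}=\exp\int_0^1\frac{\epsilon y_j'}{y_j}(s+r\epsilon)\,dr\longrightarrow e^{2\partial_sf_j}$$
locally in measure. On $\{f_j=f\}$ the gradients of $f_j$ and $f$ agree almost everywhere. On $\{f_j<f\}$ the ratio $|y_j|/\|\mathbf y\|$ tends to zero locally in measure. Hence $\|(\mathbf A_N-e^{2\partial_sf})\mathbf y\|/\|\mathbf y\|\to0$ locally in measure, so $e^{2\partial_sf}$ is an eigenvalue of $\mathbf A$ almost everywhere. ∎

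**Lemma 4.3.** *Let $f_n\to f$ in $L^1_{\rm loc}(U)$, with $f_n$ subharmonic. Suppose that $\cosh(2\partial_sf_n)$ agrees almost everywhere with a holomorphic function $\tau_n$. Then $\tau_n$ converges locally uniformly, and the limit equals $\cosh(2\partial_sf)$ almost everywhere.*

*Proof.* The subharmonic functions $\log^+|\tau_n|\le2|\partial_sf_n|$ are bounded in $L^1_{\rm loc}$, so the $\tau_n$ form a normal family. They converge locally in measure to $\cosh(2\partial_sf)$. ∎

**Proposition 4.1.** *Let $W=2h_{\mathbf e_2}-L$. Then $\cosh(2\partial_sW)$ agrees almost everywhere with a holomorphic function $\Delta\not\equiv1$ on $\mathbb C_+\setminus S$.*

*Proof.* In a chart put $\mathbf v=\mathbf C_U^{-1}\mathbf e_2$, so that
$$W=2k_{\mathbf v}+[\det\mathbf C_U].\tag{4.4}$$
Letting $\delta\to0$ in Lemmas 4.2 and 4.3 shows that $\tau=\cosh(2\partial_sk_{\mathbf v})$ is holomorphic. For every $c\neq0$ we have $2\partial_s[c]\in2\pi i\mathbb Z$ almost everywhere. Hence $\Delta=2\tau^2-1$ is holomorphic.

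Suppose that $\Delta\equiv1$. Then $\partial_sW$ is imaginary, so $W$ is locally a function of $\Im s$ alone. By (4.2),
$$|W+\pi\Im s+2\Im Q|\le|L|,$$
so $W+\pi\Im s$ tends to zero at the real axis near $z=1$. The level curves of $\Im s$ cross that axis transversally, because $\theta_0'(1)=\Psi'(0)/2$ is imaginary and nonzero. Therefore $W=-\pi\Im s$ near $z=1$. This gives $\Delta=\cosh(i\pi)=-1$, a contradiction. ∎

Thus $Z=S\cup\{\Delta=1\}$ is closed in $\mathbb C_+$ and countable. In a chart, $Z$ is the set where $\tau=\pm1$.

### 4.3. Local splitting

Write $U_r=\{|s-s_0|<r\}$. Let $\mathbf P=[\mathbf p_1,\mathbf p_2]$ be a matrix over $\mathbb F[q^{\pm1}]$, and let $\varphi$ be harmonic. We say that $(\mathbf P,\varphi)$ *splits* a family $k$ on $U_r$ if, on $U_r$,
$$[\det\mathbf P]=0,\qquad k_{a\mathbf p_1+b\mathbf p_2}=\max([a]+\varphi,\,[b]-\varphi)\quad\text{for all }a,b\in\mathbb F(q).\tag{4.5}$$
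The following is proved in Appendix A.

**Proposition 4.2.** *Let $U_\rho\Subset U$. Suppose that the matrix $\mathbf A$ of an approximant has eigenvalues $e^{\pm\phi'}$, where $\phi$ is holomorphic near $\overline{U_\rho}$, $\phi(s_0)=0$, $|\phi'|\le\Lambda$ and $|\sinh\phi'|\ge1/\Lambda$. Then some $(\mathbf P,\Re\phi)$ splits the approximant on $U_r$, where $r>0$ depends only on $\rho$ and $\Lambda$.*

To let $\delta\to0$ we use the fact that an approximate splitting is exact on a smaller disc.

**Lemma 4.4.** *Let $k$ be an approximant or the local form of the limit family, and let $(\tilde{\mathbf P},\tilde\varphi)$ split $k$ on $U_{2r}$. Let $\mathbf P$ be a matrix over $\mathbb F[q^{\pm1}]$ and $\varphi$ a harmonic function such that, on $U_{2r}$,*
$$|k_{\mathbf p_1}-\varphi|\le\eta,\qquad|k_{\mathbf p_2}+\varphi|\le\eta,\qquad|\nabla(\varphi+\tilde\varphi+2\pi j\,\Im s)|\ge\kappa\quad\text{for all }j\in\mathbb Z .$$
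*If $2\eta<\kappa r$, then on $U_r$*
$$k_{a\mathbf p_1+b\mathbf p_2}=\max([a]+k_{\mathbf p_1},\,[b]+k_{\mathbf p_2}),\qquad k_{\mathbf p_1}+k_{\mathbf p_2}=[\det\mathbf P].$$
*In particular, if $[\det\mathbf P]=0$, then $(\mathbf P,k_{\mathbf p_1})$ splits $k$ on $U_r$.*

*Proof.* Write $\mathbf p_j=\alpha_{1j}\tilde{\mathbf p}_1+\alpha_{2j}\tilde{\mathbf p}_2$. Each $\alpha_{ij}$ is a Laurent polynomial divided by $\det\tilde{\mathbf P}$. So $[\alpha_{21}]-\tilde\varphi-\varphi$, unless it is $-\infty$, is a maximum of harmonic functions whose gradients have length at least $\kappa$.

Each of these functions is at most $\eta$ on $U_{2r}$. Following its gradient for a distance $r$, we see that it is at most $\eta-\kappa r<-\eta$ on $U_r$. The same reasoning applies to $\alpha_{12}$. Thus on $U_r$,
$$[\alpha_{21}]-\tilde\varphi<k_{\mathbf p_1}=[\alpha_{11}]+\tilde\varphi,\qquad[\alpha_{12}]+\tilde\varphi<k_{\mathbf p_2}=[\alpha_{22}]-\tilde\varphi .$$
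The off-diagonal coefficients therefore make strictly smaller contributions both to $a\mathbf p_1+b\mathbf p_2$ and to $\det\mathbf P$. This gives the two identities. Finally, two subharmonic functions with sum zero are harmonic. ∎

**Proposition 4.3.** *Let $z_0\notin Z$ at $(x_0,t_0)$. There are a disc about $z_0$ and a single matrix $\mathbf P$ such that, for all $(x,t)$ near $(x_0,t_0)$, the local form $k(\cdot\,;x,t)$ is split on that disc by $(\mathbf P,\varphi(\cdot\,;x,t))$. The function $\varphi$ is Lipschitz in $(x,t)$, and $\Delta=\cosh(4\partial_s\varphi)$.*

*Proof.* Take a chart centered at $s_0=s(z_0)$. Since $\tau(s_0)\ne\pm1$, there is a small disc $\mathcal D$, with closure disjoint from $i\pi\mathbb Z$, which $\cosh$ maps conformally onto a neighborhood of $\tau(s_0)$. Choose $\rho$ with $\tau(\overline{U_\rho})\subset\cosh\mathcal D$.

Consider all approximants, at any $(x,t)$, that differ from $k(\cdot\,;x_0,t_0)$ by at most $\eta$, uniformly in $\mathbf v$. If $\eta$ is small, Lemmas 4.2 and 4.3 show that each has eigenvalues $e^{\pm\phi'}$ with $\phi'(\overline{U_\rho})\subset\mathcal D$. By Proposition 4.2 they all split on a common disc $U_{2r}$.

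For any two of them, $\frac12(\phi'+\tilde\phi')$ takes values in $\mathcal D$. So the gradient condition of Lemma 4.4 holds with $\kappa=2\operatorname{dist}(\mathcal D,i\pi\mathbb Z)$. Decrease $\eta$ until $4\eta<\kappa r$. Then the matrix $\mathbf P$ belonging to one of these approximants splits all of them on $U_r$.

By (4.3), for $(x,t)$ near $(x_0,t_0)$ the family $k(\cdot\,;x,t)$ is a uniform limit of such approximants. It is therefore split by $\mathbf P$, with $\varphi=k_{\mathbf p_1}$. The Lipschitz bound is (4.3), and the formula for $\Delta$ follows from (4.4) and (4.5). ∎

### 4.4. Solution of the obstacle problem. Proof of Theorem 1.1

**Proposition 4.4.** *Every family $(h'_{\mathbf v})$ admissible over $\mathbb F$ satisfies $h'_{\mathbf v}\le h_{\mathbf v}$ for all $\mathbf v$.*

*Proof.* Put
$$d(z)=\sup\{h'_{\mathbf v}(z)-h_{\mathbf v}(z):\mathbf v\in\mathbb F(q)^2,\ \mathbf v\ne0\}.$$
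Conditions 1 and 3 give $h'_{\mathbf v}\le h^0_{\mathbf v}$, so $d\le-L$ by (4.2).

Near a point outside $Z$, let $(\mathbf P,\varphi)$ split $k$, and let $k'$ be the local form of $h'$. Condition 1 for $k'$ and (4.5) give
$$d=\max\big(k'_{\mathbf p_1}-\varphi,\ k'_{\mathbf p_2}+\varphi\big).$$
So $d$ is subharmonic on $\mathbb C_+\setminus Z$. It is bounded above, hence extends subharmonically across $Z$. Since $-L$ tends to zero at $\mathbb R\cup\{\infty\}$, the maximum principle gives $d\le0$. Thus $h'_{\mathbf v}\le h_{\mathbf v}$ off $Z$, and therefore everywhere. ∎

By Lemma 4.1 and Proposition 4.4, the restriction of the limit family to $\mathbb C[q^{\pm1}]^2$ is the greatest admissible family. In particular, *it does not depend on $\mathfrak U$.*

By (2.1), $L_N\le\epsilon\log\|\mathbf b_2\|\le0$, so this sequence is relatively compact in $L^1_{\rm loc}(\mathbb C_+)$. Its limit along every ultrafilter is $g=h_{\mathbf e_2}+V$, so the full sequence converges. Finally $L\le g\le0$, so the least harmonic majorant of $g$ is zero. The Riesz decomposition gives the stated integral formula. ∎

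## 5. Use of $g(z)$

### 5.1. Recovery of the densities. Proof of Theorem 1.2

At infinity $\mathbf B=\mathbb I-i\mathbf R/z+O(z^{-2})$, where $\mathbf R$ is Hermitian and $\operatorname{tr}\mathbf R$ is independent of $(x,t)$. Put $\mathcal F_N=4\epsilon R_{22}$. The terms of order $z^0$ in (2.2) give $R_{12}=R_{21}=-\frac12\epsilon(u_x+u_t)$. The diagonal terms of order $z^{-1}$ then give
$$\begin{aligned}-\partial_x\mathcal F_N&=\tfrac12\epsilon^2(u_x+u_t)^2+(1-\cos u),\\-\partial_t\mathcal F_N&=\tfrac12\epsilon^2(u_x+u_t)^2-(1-\cos u).\end{aligned}\tag{5.1}$$
By (5.1) and (2.3), it suffices to prove that $\mathcal F_N(\cdot,t)\to\mathcal F(\cdot,t)$ in $L^1_{\rm loc}(\mathbb R)$, locally uniformly in $t$. Since $z=\infty$ is a boundary point, we must exclude a loss of mass there.

For $f=\int\log|(z-\zeta)/(z-\zeta^*)|\,d\mu(\zeta)$, expansion of the kernel in a Fourier series gives
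$$J_R[f]:=-\frac{8R}{\pi}\int_0^\pi f(Re^{i\vartheta})\sin\vartheta\,d\vartheta=8\int\Im\zeta\,\min\Big(1,\frac{R^2}{|\zeta|^2}\Big)\,d\mu(\zeta).\tag{5.2}$$
This applies to $g$, to $L_N$, and to $g_{N,j}=\epsilon\log\|\mathbf b_j\|$. As $R\to\infty$, we get $J_R[g]\uparrow\mathcal F$ and $J_R[g_{N,j}]\uparrow4\epsilon R_{jj}$. Also $J_R[L_N]=4\epsilon\operatorname{tr}\mathbf R$ for $R\ge R_0$.

Put $\gamma_N=g_{N,1}+g_{N,2}-L_N$. Then $0\le\gamma_N\le|L_N|$, and for $R\ge R_0$,
$$0\le\mathcal F_N-J_R[g_{N,2}]\le\sum_{j=1}^2\big(4\epsilon R_{jj}-J_R[g_{N,j}]\big)=-J_R[\gamma_N].\tag{5.3}$$

The sine of the angle between $\mathbf b_1$ and $\mathbf b_2$ is $e^{-\gamma_N/\epsilon}$. The orthogonal projections onto these vectors thus differ by $2e^{-\gamma_N/\epsilon}$ in trace norm. By (2.4),
$$\partial_x(g_{N,2}-g_{N,1})\ge2\,\Im E\,\big(1-e^{-\gamma_N/\epsilon}\big).$$
Since $|g_{N,2}-g_{N,1}|\le|L_N|$, integration and (2.5) give
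$$\int_{\mathbb R}\big(1-e^{-\gamma_N/\epsilon}\big)\,dx\le\frac{|L_N|}{\Im E}\le\frac C{R^2},\qquad|z|=R\ge R_0 .$$
Moreover $\gamma_N\le(\gamma_N+\epsilon)(1-e^{-\gamma_N/\epsilon})\le C(1-e^{-\gamma_N/\epsilon})$. Inserting these bounds in (5.3), we obtain
$$\int_{\mathbb R}\big|\mathcal F_N-J_R[g_{N,2}]\big|\,dx\le C/R\quad\text{for all $N$ and $t$.}\tag{5.4}$$

By Theorem 1.1 and (2.5), $J_R[g_{N,2}]\to J_R[g]$ locally in $L^1$ as functions of $R>R_0$. These functions are monotone and the limit is continuous, so the convergence holds for each $R$. By (2.4) it is locally uniform in $(x,t)$.

It now follows from (5.4) that $\int(J_{R'}[g]-J_R[g])\,dx\le C/R$ for $R'>R$, and hence $\int(\mathcal F-J_R[g])\,dx\le C/R$. Letting $N\to\infty$ and then $R\to\infty$ proves the required convergence. ∎

### 5.2. The bands. Proof of Theorem 1.3(a) and (b)

Proposition 4.1 gives the first assertion of (a). By Proposition 4.3 and interior estimates for harmonic functions, $\Delta$ is locally Lipschitz in $(x,t)$ for $z\notin Z$. For $z\in Z\setminus S$, apply the maximum principle on a small circle about $z$.

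The function $g$ is bounded, so $\mu_{x,t}$ has no atoms and $\mu_{x,t}(Z)=0$. Near $z_0\notin Z$, formula (4.5) expresses $g$ as the maximum of finitely many harmonic functions. The support of $\mu_{x,t}$ therefore consists locally of finitely many analytic arcs.

To obtain (1.2), we show that the splitting at a fixed $(x,t)$ can be taken with complex coefficients. Extend the restriction of the limit family by Lemma 4.1. The extension dominates the limit family by condition 1, and is dominated by it by Proposition 4.4. So the limit family and its local forms satisfy (4.1).

Write $\mathbf p_1=\sum c_j\mathbf v_j$ with the $c_j$ orthogonal. Then $\varphi=\max_jk_{c_j\mathbf v_j}$. By the maximum principle, a term attaining this maximum at $z_0$ equals $\varphi$ identically. Treating $\mathbf p_2$ in the same way, we find $c,c'\in\mathbb F$ and $\mathbf v,\mathbf v'\in\mathbb C[q^{\pm1}]^2$ with
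$$k_{c\mathbf v}=\varphi,\qquad k_{c'\mathbf v'}=-\varphi .$$

Since $\Delta(z_0)\ne1$, Lemma 4.4 applies near $z_0$ with $\eta=0$. It shows that the matrix with columns $c\mathbf v,c'\mathbf v'$ splits $k$, and that $[\det(\mathbf v,\mathbf v')]=-\nu(cc')$. For a Laurent polynomial with complex coefficients, $[\,\cdot\,]$ can be constant on an open set only if the constant is zero. So $\nu(cc')=0$. After adding a constant to $\varphi$, the matrix with columns $\mathbf v,\mathbf v'$ splits $k$.

Now suppose that $\Im\theta_0(z_0)\ne0$, and take the chart disjoint from $\{\Im\theta_0=0\}$. Write $\mathbf e_2=a\mathbf v+b\mathbf v'$ with $a,b\in\mathbb C(q)$. If $ab=0$, then $g$ is harmonic near $z_0$. Otherwise
$$W=[a]+[b]+\big|\,2\varphi+[a]-[b]\,\big| .$$
Here $[a]$ and $[b]$ are even integer multiples of $\Im\theta_0$. The harmonic function inside the absolute value has nonzero gradient, because $\Delta\ne1$. This is (1.2). ∎

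### 5.3. The modulation equations. Proof of Theorem 1.3(c)

Cover the set $\{(z,x,t):z\notin Z\}$ by countably many of the neighborhoods in Proposition 4.3. Apply Rademacher's theorem to each $\varphi$, at a countable dense set of $z$. The difference quotients are bounded harmonic functions of $z$. Hence, for almost every $(x,t)$, all the functions $\varphi$ are differentiable in $(x,t)$, locally uniformly in $z$ and together with their $z$-derivatives.

The harmonic terms in the maximum (4.5) are distinct, because $\Delta\ne1$. Off finitely many analytic arcs one of them strictly dominates, and there
$$\big(\partial_xW,\ \partial_tW,\ \sinh2\partial_sW\big)=\pm\big(2\partial_x\varphi,\ 2\partial_t\varphi,\ \sinh4\partial_s\varphi\big).\tag{5.5}$$
So the triples on the right agree up to sign on overlaps. Let $X$ and $T$ denote their first two components. By (2.4),
$$|X|,\,|T|\le2\,\Im E,\qquad|X-T|\le\Im z/|z|^2.\tag{5.6}$$

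We have $\partial_xW=2\partial_xg-2\Im E$. By (2.4), $\partial_xg\ge0$, and $\int\partial_xg\,dx\le|L|$. By Fatou's lemma, for almost every $(x,t)$ there is a sequence of integers $n\to\infty$ along which
$$\frac1\pi\iint_{|z-in|<1}|X|\,dA=\frac n2+o(1).\tag{5.7}$$
In particular $X\not\equiv0$. The germs of the triples (5.5), with both signs, thus form a two-sheeted covering $\mathcal X$.

The third component of (5.5) is $\sqrt{\Delta^2-1}$, so $\mathcal X$ branches at each simple zero $z_j$ of $\Delta-1$. Differentiating $\Delta=\cosh(4\partial_s\varphi)$ gives
$$dp=\frac{\partial_x\Delta\;ds}{\sqrt{\Delta^2-1}},\qquad d\omega=\frac{\partial_t\Delta\;ds}{\sqrt{\Delta^2-1}} .$$
By Cauchy's formula, $\Delta$ is differentiable in $(x,t)$ at $z_j$ too. Differentiating $\Delta(z_j;x,t)=1$ now gives (1.3).

Suppose that there are finitely many branch points. By (5.6), $X$ and $T$ extend harmonically over $Z$ and vanish over $\mathbb R\setminus\{0\}$. By odd reflection they become single-valued harmonic functions on the hyperelliptic curve, away from the points over $0$ and $\infty$. So $dp$ and $d\omega$ have imaginary periods.

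At each point over $\infty$, (5.6) and (5.7) give $X=\pm\frac12\Im z+O(1)$ and $T=X+O(1)$. These are the stated principal parts. Those over $0$ follow from $W(-1/z;x,t)=W(z;x,-t)$, which is a consequence of (2.3). ∎

### 5.4. The focusing NLS equation. Proof of Theorem 1.4

Let $E=z$ and $D=z^2$. The construction of $\mathbf B$ and the bounds (2.1) and (2.5) are unchanged. The matrix $\mathbf B\operatorname{diag}(a_N^{-1},1)$ solves the discrete Riemann-Hilbert problem for NLS of [KMM, LyM]. The first equation in (2.2) is replaced by
$$\epsilon\,\mathbf y_x=\begin{bmatrix}-iz&\psi_N\\-\psi_N^*&iz\end{bmatrix}\mathbf y .$$
So the first identity in (2.4) holds with $\mathbf S_+=\sigma_3\Im z$.

With $t$ held fixed, §§3, 4 and 5.2 use no other properties of $E$ and $D$, except that the point $z=1$ in Proposition 4.1 becomes $z=0$. Likewise, the proof in §5.1 that $\mathcal F_N(\cdot,t)\to\mathcal F(\cdot,t)$ in $L^1_{\rm loc}$ uses only the $x$-equation. Expansion at infinity now gives $-\partial_x\mathcal F_N=2|\psi_N|^2$, which completes the proof. ∎

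## Appendix A. Proof of Proposition 4.2

Limits and estimates here are understood along $\mathfrak U$. Implied constants may depend on the approximant, but the number $c$ below depends only on $\rho$ and $\Lambda$.

### A.1. Solutions with exponentially small error

Choose a holomorphic invertible matrix $\mathbf J$ near $\overline{U_\rho}$ with $\mathbf A\mathbf J=\mathbf Je^{\phi'\sigma_3}$. Then
$$\mathbf D(s):=\mathbf J(s+\epsilon)^{-1}\mathbf A_N(s)\mathbf J(s)=e^{\phi'\sigma_3}+o(1)\quad\text{on }U_\rho .$$
The vector $(1,m)^{\mathsf T}e^{\phi_1/\epsilon}$ solves $\mathbf y(s+\epsilon)=\mathbf D(s)\mathbf y(s)$ if
$$m(s+\epsilon)=\frac{D_{21}+D_{22}m}{D_{11}+D_{12}m},\qquad\frac{\phi_1(s+\epsilon)-\phi_1(s)}{\epsilon}=\log(D_{11}+D_{12}m).$$
We take the branch of the logarithm close to $\phi'$.

The first right side has the form $e^{-2\phi'}m+R(s,m)$, where $R=o(1)$ uniformly for $|m|\le2$. Put $\phi_1'=\phi'+f$, with $\phi_1(s_0)=0$. The two equations become
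$$m=\frac{R(s,m)-\big(m(s+\epsilon)-m(s)\big)}{1-e^{-2\phi'}},$$
$$f=\Big(\log(D_{11}+D_{12}m)-\int_0^1\phi'(s+\xi\epsilon)\,d\xi\Big)-\int_0^1\big(f(s+\xi\epsilon)-f(s)\big)\,d\xi .$$

Choose an integer $n=n(\Lambda)$ large. By Cauchy's estimate, the two difference terms define linear operators of norm at most $\frac14$ on bounded holomorphic functions, if the radius of the disc is reduced by $n\epsilon$.

Iterate the first equation starting from $m=0$, reducing the radius by $n\epsilon$ at each step. The first iterate is $o(1)$, and successive differences decrease by a factor of at least $2$. Stop after $\lfloor\rho/(5n\epsilon)\rfloor$ steps. Then treat the second equation in the same way; its first term is $o(1)$.

This gives $m=o(1)$ and $f=o(1)$ on $U_{\rho/2}$, solving both equations up to $O(e^{-c/\epsilon})$, with $c=\rho\log2/(5n)$. Interchanging the two components gives a second approximate solution. Together they yield a holomorphic matrix
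$$\mathbf F=(\mathbf J+o(1))\operatorname{diag}\big(e^{\phi_1/\epsilon},e^{-\phi_2/\epsilon}\big),\qquad\phi_1,\phi_2=\phi+o(1).\tag{A.1}$$

Choose $r=r(\rho,\Lambda)$ so that the square $\Sigma$ of half-side $3r$ about $s_0$ lies in $U_{\rho/4}$, and $|\phi|\le c/10$ on $\Sigma$. On $\Sigma$ we then have $\mathbf F(s+\epsilon)=\mathbf A_N(s)\mathbf F(s)(\mathbb I+O(e^{-c/2\epsilon}))$. Hence $\mathbf P^0=\mathbf O^{-1}\mathbf F$ satisfies
$$\mathbf P^0(s+\epsilon)=\mathbf P^0(s)\big(\mathbb I+O(e^{-c/2\epsilon})\big),\qquad\|(\mathbf P^0)^{\pm1}\|\le e^{C/\epsilon}.\tag{A.2}$$

### A.2. Correction to a Laurent polynomial

Let $\chi\in C_c^\infty(-1,1)$ satisfy $\sum_{j\in\mathbb Z}\chi(\xi+j)=1$. On the strip $|\Im(s-s_0)|<3r$ define the smooth $\epsilon$-periodic matrix
$$\mathbf P^1(s)=\sum_{j\in\mathbb Z}\chi\big(\epsilon^{-1}\Re(s-s_0)+j\big)\,\mathbf P^0(s+j\epsilon).$$
Applying (A.2) at most $O(1/\epsilon)$ times gives $\mathbf P^1=\mathbf P^0(\mathbb I+O(e^{-c/3\epsilon}))$ on $\Sigma$. Since $\sum_j\chi'(\xi+j)=0$, it also gives
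$$\mathbf E:=(\mathbf P^1)^{-1}\partial_{\bar s}\mathbf P^1=O(e^{-c/3\epsilon}).$$

On bounded periodic functions in the strip, $\partial_{\bar s}$ has the right inverse
$$\mathcal Cf(s)=\frac1\epsilon\iint\cot\Big(\frac{\pi(s-\xi)}{\epsilon}\Big)f(\xi)\,dA(\xi),$$
where the integral is over one period cell. Its $L^\infty$ operator norm is bounded independently of $\epsilon$. So the equation $\mathbf Z=\mathbb I-\mathcal C(\mathbf E\mathbf Z)$ has a solution $\mathbf Z=\mathbb I+O(e^{-c/3\epsilon})$. The matrix $\mathbf P^2=\mathbf P^1\mathbf Z$ is holomorphic, periodic, and bounded by $e^{C/\epsilon}$.

Expand $\mathbf P^2$ in powers of $q_N$. On $|\Im(s-s_0)|\le r$ the $j$-th term is bounded by $e^{(C-4\pi r|j|)/\epsilon}$. Truncating at a sufficiently large degree, independent of $N$, gives a Laurent polynomial matrix $\mathbf P_N$ whose coefficients grow at most exponentially in $1/\epsilon$, with
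$$\mathbf O\,\mathbf P_N(q_N)=\mathbf F\big(\mathbb I+O(e^{-c/3\epsilon})\big)\quad\text{on }U_r .$$

Since $2|\Re\phi|\le c/5<c/3$, the right side again has the form (A.1). Let $\mathbf P$ be the class of $(\mathbf P_N)$ over $\mathbb F$. Taking determinants gives $[\det\mathbf P]=0$ on $U_r$. Since $\mathbf J^{\pm1}$ is bounded,
$$k^\delta_{a\mathbf p_1+b\mathbf p_2}=\max\big([a]+\Re\phi,\ [b]-\Re\phi\big).$$
This is (4.5). ∎
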